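\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of Irving's estimates for character sums and Dirichlet $L$-functions to smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Irving's estimate for sums of a primitive character $\chi$ to a squarefree, $q^\delta$-smooth modulus $q$, and of his bound
$$L(\tfrac12,\chi)\ll_\epsilon q^{\frac{27}{164}+O(\delta)+\epsilon}.$$
No monodromy group is computed. The cancellation in the complete sums is deduced from Deligne's theorem by looking at one ramified point.
\end{abstract}

\section{Introduction}

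Let $\chi$ be a primitive Dirichlet character of conductor $q>1$ and consider
$$S=\sum_{M\leq n\leq M+N}\chi(n).$$
The size of $L(\frac12,\chi)$ is governed by sums of length $N\approx\sqrt q$, which is just where the P\'olya--Vinogradov inequality ceases to be useful. Burgess \cite{burgess} found cancellation in this range and obtained $L(\frac12,\chi)\ll_\epsilon q^{\frac3{16}+\epsilon}$. Petrow and Young \cite{py} later reached the Weyl exponent $\frac16$ for cube-free $q$, by a different method.

If $q$ has many divisors one can imitate the $A$ and $B$ processes of van der Corput. This idea is due to Heath-Brown \cite{hb78}, and the differencing step was iterated by Graham and Ringrose \cite{gr} and by Heath-Brown \cite{hb01}. Exponents below $\frac16$ were obtained in this way by Mili\'cevi\'c \cite{mil} for high powers of a prime, and by Irving \cite{irving} for squarefree $q$ which are $q^\delta$-smooth, that is, have no prime factor exceeding $q^\delta$. Our purpose is to give a simpler proof of Irving's two theorems, in the following form.

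\begin{thm}\label{charthm}
Let $\delta>0$, let $q>1$ be squarefree and $q^\delta$-smooth, and let $\chi$ be a primitive character modulo $q$. For all real $M$ and $\alpha$, all $1\leq N\leq q$ and all $\epsilon>0$,
$$\sum_{M\leq n\leq M+N}\chi(n)e^{2\pi i\alpha n}\ll_\epsilon N^{\frac{23}{41}}q^{\frac{11}{82}+\frac{7\delta}{30}+\epsilon}.$$
\end{thm}

\begin{thm}\label{Lthm}
Under the same hypotheses,
$$L(\tfrac12,\chi)\ll_\epsilon q^{\frac{27}{164}+\frac{7\delta}{30}+\epsilon}.$$
\end{thm}

The statements in \cite{irving} have $\alpha=0$, and $O(\delta)$ in place of $\frac{7\delta}{30}$. They are proved by the process $ABA^3B$, which ends with a complete sum of a product of eight translates of a certain character sum $W$. Fouvry, Kowalski and Michel estimate this in an appendix to \cite{irving}. They twist the sheaf attached to $W$ to make it self-dual, show that its geometric monodromy group is $\mathrm{SL}_2$, and apply the Goursat--Kolchin--Ribet criterion. A combinatorial lemma then shows that cancellation modulo $p$ can fail only if $p$ divides one of the shifts.

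Wu and Xi \cite{wx}, in a paper with an appendix by Sawin, subsequently developed a general theory of exponent pairs for trace functions. It recovers Irving's bound and lowers $\frac{27}{164}=0.16463\ldots$ to $0.164511$. It depends on showing that a class of ``amiable'' sheaves is stable under the two processes. For the $A$-process this builds on the theorem of Polymath \cite[Section 6]{polymath} that polynomial phases are essentially the only obstruction to cancellation after differencing.

We keep the sequence $ABA^3B$, and we still use Deligne's Riemann hypothesis and the basic properties of the $\ell$-adic Fourier transform. However, we need none of the structural results just described, because we never determine which shifts give cancellation. The proof rests on two observations.
\begin{enumerate}
\item The sheaf attached to $W$ is irreducible and its only finite singularity is $0$. A product of translates in which exactly one factor is ramified at $0$ therefore has square-root cancellation. Differencing preserves this property for all but $O(1)$ shifts modulo $p$ (Lemma \ref{good}).

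\item We can afford to give up $O(1)$ \emph{arbitrary} classes of shifts modulo every prime (Lemma \ref{exceptional}). A small nonzero shift may then be exceptional for all the primes at once, but such shifts are so rare that the trivial bound suffices for them.
\end{enumerate}
The exceptional primes stay in the modulus, so there is no M\"obius inversion, and the last three differencing steps become one short induction. Theorem \ref{Lthm} follows without the approximate functional equation.

Both observations have antecedents. Distinguishing translates of a sheaf by their singularities is a familiar device, and the appendix to \cite{irving} uses the ramification at $0$ to check one hypothesis of the Goursat--Kolchin--Ribet criterion. Products of distinct translates of Kloosterman sums were estimated earlier in \cite[Lemma 2.1]{fmrs}. Fouvry, Kowalski and Michel \cite[Section 2]{gowers}, in their work on Gowers norms modulo a single prime, discard at each step the shifts for which singularities collide. Lemma \ref{exceptional} allows us to do likewise when the shifts are much shorter than the modulus.

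From now on $q$ and $\chi$ are as in Theorem \ref{charthm}, $P=q^\delta$ and $e(x)=e^{2\pi ix}$. We write $X\lesssim Y$ if $X\ll_\epsilon q^\epsilon Y$ for every $\epsilon>0$. The constant may also depend on integers called $k$ and $m$, which in the application are at most $3$ and $8$. If $\omega(q)$ is the number of prime factors of $q$ then $C^{\omega(q)}\lesssim1$ for each fixed $C$. For a periodic function $F:\Z\to\C$ and $N\geq1$ we put
$$\Delta_tF(n)=F(n)\overline{F(n+t)},\qquad \|F\|_N=\sup_{I,\alpha}\Big|\sum_{n\in I}F(n)e(\alpha n)\Big|,$$
where $I$ runs over intervals of length at most $N$ and $\alpha$ over the reals. The trivial bound is $\|F\|_N\leq2N\max|F|$.

\section{The $A$-Process}

We use Heath-Brown's differencing inequality \cite{hb78} in the following form.

\begin{lem}\label{Aprocess}
If $F$ is periodic and $G$ has period $s$ then
$$\|FG\|_N^2\leq s\max|G|^2\sum_{|h|\leq N/s}\|\Delta_{sh}F\|_N.$$
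\end{lem}

\begin{proof}
Splitting into classes modulo $s$ and applying Cauchy's inequality gives
$$\Big|\sum_{n\in I}F(n)G(n)e(\alpha n)\Big|^2\leq s\max|G|^2\sum_{a\bmod s}\Big|\twosum{n\in I}{n\equiv a\bmod s}F(n)e(\alpha n)\Big|^2.$$
On opening the square, the sum over $a$ becomes
\[\sum_{|h|\leq N/s}e(-\alpha sh)\sum_{n\in I\cap(I-sh)}\Delta_{sh}F(n).\qedhere\]
\end{proof}

Smoothness is needed only to choose $s$. If $r\mid q$ and $1\leq Q\leq r$, then there is an $s$ with
\begin{equation}\label{divisor}
s\mid r,\qquad Q/P\leq s\leq Q.
\end{equation}
Indeed, take the largest divisor $s\leq Q$ of $r$. Either $s=r=Q$, or $sp>Q$ for a prime $p\mid r/s$.

The next lemma will account for the diagonal $h=0$ and all other exceptional shifts together.

\begin{lem}\label{exceptional}
Let $u\mid q$. For each prime $p\mid u$ let $E_p$ be a set of at most $m$ classes modulo $p$, and let $g(h)$ be the product of those $p\mid u$ for which $h\bmod p\in E_p$. Then, for $H\geq1$,
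$$\sum_{|h|\leq H}\min(g(h),H)\lesssim H.$$
\end{lem}

\begin{proof}
For $v\mid u$, the integers $h$ with $g(h)=v$ lie in at most $m^{\omega(v)}$ classes modulo $v$. The sum is therefore at most
\[\sum_{v\mid u}m^{\omega(v)}\Big(\frac{2H}{v}+1\Big)\min(v,H)\leq3H(m+1)^{\omega(u)}.\qedhere\]
\end{proof}

\section{The $B$-Process}

For $r\mid q$ and a function $F$ modulo $r$, let
$$\widehat F(x)=\frac1{\sqrt r}\sum_{n\bmod r}F(n)e(nx/r).$$
If $F=\prod_{p\mid r}F_p$, where $F_p$ is a function modulo $p$, then the Chinese Remainder Theorem gives
\begin{equation}\label{crt}
\widehat F(x)=\prod_{p\mid r}\widehat{F_p}(c_px),\qquad\text{where } c_p\,\frac rp\equiv1\pmod p.
\end{equation}
The following is the classical method of completion; compare \cite[Section 3]{irving}.

\begin{lem}\label{Bprocess}
If $r\mid q$, $F$ is a function modulo $r$ and $1\leq N\leq r$, then
$$\|F\|_N\lesssim\frac N{\sqrt r}\,\|\widehat F\|_{r/N}\leq2\sqrt r\max|\widehat F|.$$
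\end{lem}

\begin{proof}
The second inequality is the trivial bound. For the first, let $K=r/N$ and let the integers in $I$ be $M,\ldots,M+L$, where $L\leq N$. By Fourier inversion,
$$\sum_{n\in I}F(n)e(\alpha n)=\frac{e(\alpha M)}{\sqrt r}\sum_{-r/2<x-r\alpha\leq r/2}\widehat F(x)e(-Mx/r)\,w(x-r\alpha),$$
where $w(y)=\sum_{n=0}^Le(-ny/r)$. For $|y|\leq r/2$, every partial sum of this geometric series is $O(\min(N,r/|y|))$. Using partial summation in $n$ to treat $w'$, we get
$$|w(y)|+K|w'(y)|\ll\frac N{1+|y|/K}.$$
Divide the sum over $x$ into the ranges $jK\leq x-r\alpha<(j+1)K$, with $|j|\leq N$. By partial summation in $x$, the $j$th range contributes $O(N\|\widehat F\|_K/(1+|j|))$ to it. Summing over $j$ introduces a factor $\log 2N\lesssim1$.
\end{proof}

As $\chi$ is primitive, $\widehat\chi$ is $\overline\chi$ times a constant of modulus $1$. The lemma thus contains the P\'olya--Vinogradov bound
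\begin{equation}\label{pv}
\|\chi\|_N\lesssim\sqrt q\qquad(1\leq N\leq q).
\end{equation}

\section{Complete Sums}

This is the only section which uses algebraic geometry. Fix a prime $p$. By a \emph{sheaf} we mean an $\ell$-adic middle-extension sheaf on $\A^1$ over $\F_p$, pure of weight $0$. Its trace function $\F_p\to\C$ is bounded by its rank. Its conductor is the sum of its rank, its number of singularities on $\mathbb P^1$ and its Swan conductors. Its generic stalk $V$ is a representation of the absolute Galois group $\Gamma$ of $\overline{\F}_p(X)$, and its stalk at $x\in\overline{\F}_p$ is the subspace of $V$ fixed by the inertia group $I_x\subset\Gamma$. We call the sheaf \emph{irreducible} if $V$ is irreducible, and \emph{ramified at $x$} if $I_x$ acts nontrivially. For $x\in\overline{\F}_p$ let $\mathcal L_x$ be the Artin--Schreier sheaf attached to the polynomial $xX$. It is unramified on $\A^1$, has conductor at most $3$, and for $x\in\F_p$ has trace function $n\mapsto e(nx/p)$.

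We quote two standard theorems.
\begin{itemize}
\item[(RH)] \emph{Let $f_1,\ldots,f_n$ be the trace functions of sheaves with conductors at most $c$ and generic stalks $V_1,\ldots,V_n$. If $V_1\otimes\cdots\otimes V_n$ has no nonzero $\Gamma$-invariant linear form then}
$$\sum_{x\in\F_p}f_1(x)\cdots f_n(x)\ll_{n,c}\sqrt p.$$
This is Deligne's theorem \cite{deligne} in the form of \cite[Proposition 1.1]{sums}. The hypothesis there is the vanishing of $H^2_c$, which is the space of $\Gamma$-coinvariants of the tensor product.

\item[(FT)] \emph{Let $f$ be the trace function of an irreducible sheaf $\mathcal F$ which is not geometrically isomorphic to any $\mathcal L_x$. Then $-\widehat f$ is the trace function of an irreducible sheaf whose conductor is bounded in terms of that of $\mathcal F$, and whose stalk at $x\in\overline{\F}_p$ is the vector space $H^1_c(\A^1_{\overline{\F}_p},\mathcal F\otimes\mathcal L_x)$.}

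See \cite[Section 7.3]{katz} and, for the conductor, \cite[Proposition 8.2]{twists}.
\end{itemize}

\subsection{A Single Sum}

For a nontrivial multiplicative character $\psi$ modulo $p$ let
$$W_\psi(x)=\frac1{\sqrt p}\sum_{n\bmod p}\psi(n)\overline{\psi(n+1)}e(nx/p).$$
The substitution $n\mapsto tn$ and complex conjugation give, respectively,
\begin{equation}\label{Widentities}
\widehat{\Delta_t\psi}(x)=W_\psi(tx)\quad(p\nmid t),\qquad\overline{W_\psi(x)}=W_{\overline\psi}(-x).
\end{equation}
The next lemma is well known (see \cite[Section 7.9]{katz}), but is quickly proved.

\begin{lem}\label{Wsheaf}
The function $-W_\psi$ is the trace function of an irreducible sheaf of rank $2$ and conductor $O(1)$, which is ramified at $0$ and at no other point of $\A^1$. In particular $|W_\psi|\leq2$.
\end{lem}

\begin{proof}
Apply (FT) to the Kummer sheaf $\mathcal F$ attached to $\psi(X/(X+1))$. This has rank $1$ and trace function $\Delta_1\psi$, and its only singularities are tame ones at $0$ and $-1$. Hence $\mathcal F\otimes\mathcal L_x$ is the extension by zero of a geometrically nontrivial lisse sheaf of rank $1$ on $\A^1\setminus\{0,-1\}$, and its $H^0_c$ and $H^2_c$ vanish. That curve has Euler characteristic $-1$, so the Grothendieck--Ogg--Shafarevich formula reads
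$$\dim H^1_c(\A^1_{\overline{\F}_p},\mathcal F\otimes\mathcal L_x)=1+\mathrm{Swan}_\infty(\mathcal L_x)=\begin{cases}2&x\neq0,\\1&x=0.\end{cases}$$
The transform therefore has rank $2$, and $I_x$ fixes the whole generic stalk precisely when $x\neq0$.
\end{proof}

\subsection{Products of Translates}

We call a function $F$ modulo $p$ \emph{$m$-good} if it can be written as
$$F(x)=\prod_{j=1}^mW_{\psi_j}\big(a_j(x-b_j)\big),$$
where the $\psi_j$ are nontrivial, $a_j\in\F_p^\times$, $b_1=0$ and $b_2,\ldots,b_m\in\F_p^\times$. The points $b_2,\ldots,b_m$ need not be distinct.

\begin{lem}\label{good}
Let $F$ be $m$-good.
\begin{enumerate}
\item The function $\Delta_tF$ is $2m$-good for all but at most $m$ classes $t$ modulo $p$.
\item For every $y$ we have $\widehat F(y)\ll_m1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Widentities}, $\Delta_tF$ is a product of the same shape, with points $b_1,\ldots,b_m$ and $b_1-t,\ldots,b_m-t$. Only the first of these is $0$, unless $t$ is one of the $b_j$. This proves the first claim.

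For the second, Lemma \ref{Wsheaf} shows that the $j$th factor of $F$ is, up to sign, the trace function of an irreducible sheaf of conductor $O(1)$ whose only singularity in $\A^1$ is $b_j$. Let $V_j$ be its generic stalk, and let $V'$ be the tensor product of $V_2,\ldots,V_m$ and the generic stalk of $\mathcal L_y$. A nonzero invariant linear form on $V_1\otimes V'$ would give a nonzero $\Gamma$-equivariant map from $V_1$ to the dual of $V'$. This map would be injective, as $V_1$ is irreducible. That is impossible, since $I_0$ acts trivially on $V'$ and nontrivially on $V_1$. Hence (RH) gives $\sum_xF(x)e(xy/p)\ll_m\sqrt p$.
\end{proof}

\section{Theorem \ref{charthm}: Reduction to a Dual Sum}

Let $d\mid r\mid q$. We say that $F$ has \emph{type $(r,d,m)$} if $F=\prod_{p\mid r}F_p$, where each $F_p$ is a function modulo $p$ with $|F_p|\leq2^m$, and $F_p$ is $m$-good whenever $p\nmid d$. Thus $d$ collects the exceptional primes. The following $A^kB$ estimate will be proved in the next section.

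\begin{lem}\label{AkB}
Let $k\geq0$ and $m\geq1$ be integers and let $F$ have type $(r,d,m)$. If $1\leq K\leq r$, $D>0$ and
\begin{equation}\label{condition}
P^krD^{2^{k+2}-2}\leq K^{k+2},
\end{equation}
then $\|F\|_K\lesssim\sqrt d\,K/D$.
\end{lem}

We first deduce Theorem \ref{charthm}. If $N\geq q^{\frac{15}{23}}$ it follows from \eqref{pv}. Otherwise
$$Q=N^{\frac5{41}}q^{\frac{11}{41}}$$
satisfies $1\leq Q\leq q/N$, so by \eqref{divisor} we may write $q=rs$ with
$$s\leq Q,\qquad N\leq r\leq Pq/Q.$$
Since $\chi$ is primitive, $\chi=\prod_{p\mid q}\chi_p$ for nontrivial characters $\chi_p$ modulo $p$. Put $\chi_r=\prod_{p\mid r}\chi_p$. Lemma \ref{Aprocess} gives
\begin{equation}\label{firstA}
\|\chi\|_N^2\leq2Ns+s\sum_{0<|h|\leq N/s}\|\Delta_{sh}\chi_r\|_N.
\end{equation}

Fix $h$ and let $d=(h,r)$. We compute the Fourier transform of $\Delta_{sh}\chi_r$ by \eqref{crt}, noting that $(s,r)=1$. The factor at a prime $p\nmid d$ is $W_{\chi_p}(shc_px)$ by \eqref{Widentities}, and so is $1$-good and bounded by $2$. The factor at a prime $p\mid d$ is trivially bounded by $\sqrt p$. The transform is therefore $\sqrt d$ times a function of type $(r,d,1)$. We apply Lemma \ref{Bprocess}, and then Lemma \ref{AkB} with
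$$k=3,\qquad K=r/N,\qquad D=\Big(\frac{K^5}{P^3r}\Big)^{\frac1{30}},$$
to obtain
$$\|\Delta_{sh}\chi_r\|_N\lesssim\frac N{\sqrt r}\cdot\frac{dK}D=(h,r)P^{\frac1{10}}N^{\frac16}r^{\frac{11}{30}}.$$
For any $H>0$ we have $\sum_{0<h\leq H}(h,r)\leq\sum_{v\mid r}v\lfloor H/v\rfloor\lesssim H$. Hence \eqref{firstA} yields
$$\|\chi\|_N^2\lesssim NQ+P^{\frac1{10}}N^{\frac76}(Pq/Q)^{\frac{11}{30}}=\big(1+P^{\frac7{15}}\big)N^{\frac{46}{41}}q^{\frac{11}{41}}.$$
Taking square roots gives Theorem \ref{charthm}.

\section{Proof of Lemma \ref{AkB}}

We use induction on $k$, for all $m$ simultaneously. Since $\max|F|\lesssim1$, the trivial bound suffices if $D\leq1$. Next, $\widehat{F_p}\ll_m1$ for $p\nmid d$ by Lemma \ref{good}, while $|\widehat{F_p}|\leq2^m\sqrt p$ for $p\mid d$. Thus $\max|\widehat F|\lesssim\sqrt d$ by \eqref{crt}, and Lemma \ref{Bprocess} gives
$$\|F\|_K\lesssim\sqrt{dr}.$$
This suffices if $rD^2\leq K^2$, and in particular it settles the case $k=0$.

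Suppose then that $k\geq1$, $D>1$ and $rD^2>K^2$. As $r\geq K$ and $2^{k+2}-2\geq2(k+1)$, condition \eqref{condition} implies $D^2\leq K$. We may therefore use \eqref{divisor} to write $r=us$ with
$$\frac K{PD^2}\leq s\leq\frac K{D^2}.$$
It follows that $K<rD^2/K\leq u\leq PrD^2/K$, and so
$$P^{k-1}u\,(D^2)^{2^{k+1}-2}\leq K^{-1}P^krD^{2^{k+2}-2}\leq K^{k+1}.$$
The conditions on the parameters therefore hold with $k-1,u,D^2$ in place of $k,r,D$.

Let $F_0=\prod_{p\mid u}F_p$. For $p\mid u$ with $p\nmid d$, let $E_p$ be the set of classes $h$ modulo $p$ for which $\Delta_{sh}F_p$ is not $2m$-good. Since $p\nmid s$, Lemma \ref{good} gives $|E_p|\leq m$. For $p\mid(d,u)$ let $E_p$ be empty. With $g(h)$ as in Lemma \ref{exceptional}, the function $\Delta_{sh}F_0$ has type $(u,(d,u)g(h),2m)$. Put $H=K/s$, so that $H\geq D^2$. The inductive hypothesis and the trivial bound show that, for every $h$,
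$$\|\Delta_{sh}F_0\|_K\lesssim\min\Big(\frac{\sqrt{d\,g(h)}\,K}{D^2},\,K\Big)\leq\frac{dK}{D^2}\min(g(h),H).$$
Finally we apply Lemma \ref{Aprocess} to $F_0$ and $G=\prod_{p\mid s}F_p$, followed by Lemma \ref{exceptional}:
$$\|F\|_K^2\lesssim\frac{sdK}{D^2}\sum_{|h|\leq H}\min(g(h),H)\lesssim\frac{sdKH}{D^2}=\frac{dK^2}{D^2}.$$
This closes the induction.

\section{Proof of Theorem \ref{Lthm}}

Let $R=q^{\frac{27}{164}+\frac{7\delta}{30}}$. For $1\leq N\leq\sqrt q$ we have $N^{\frac{23}{41}}\leq N^{\frac12}q^{\frac5{164}}$, so Theorem \ref{charthm} gives $\|\chi\|_N\lesssim R\sqrt N$, and likewise for $\overline\chi$. For $\sqrt q\leq N\leq q$ the same bound follows from Lemma \ref{Bprocess}, since
$$\|\chi\|_N\lesssim\frac N{\sqrt q}\,\|\overline\chi\|_{q/N}\lesssim R\sqrt N.$$
For $x>q$ we remove complete periods and use \eqref{pv} to get $\sum_{1\leq n\leq x}\chi(n)\lesssim\sqrt q$. Partial summation now gives
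$$L(\tfrac12,\chi)=\frac12\int_1^\infty\Big(\sum_{1\leq n\leq x}\chi(n)\Big)\frac{dx}{x^{3/2}}\lesssim R\int_1^q\frac{dx}x+\sqrt q\int_q^\infty\frac{dx}{x^{3/2}}\lesssim R,$$
which is Theorem \ref{Lthm}.

\end{document}
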